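\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\BH}{{\rm BH}}
\newcommand{\DW}{{\rm DW}}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\F}{{\cal F}}

\begin{document}

\begin{center}
{\large\bf Symmetry Restoration by Trapped Hawking Radiation\\[3mm]
and Self-consistent Spherical Domain Wall\\[3mm]
around Black Hole}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the Higgs field around an evaporating Schwarzschild black hole in a weakly coupled large-$N$ model, including the backreaction of the Higgs profile on the radiated bosons. The escaping radiation lowers the expectation value only by a very small power of the Hawking temperature $T_\BH$. The bosons bound in the profile have a much larger effect, because their levels fill thermally however small the greybody factor is. We reduce the problem to a nonlocal radial equation and prove three of its properties. At any coupling and high enough temperature it has a domain-wall solution, inside which the expectation value is exponentially small. The radius of this wall grows as $\sqrt{T_\BH}$. If the Higgs field is sufficiently light, every non-negative stationary spherical solution has a symmetry-restored core, with an explicit lower bound on its radius.
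\end{abstract}

\section{INTRODUCTION}

An evaporating black hole becomes hotter as it loses mass \cite{Hawking75}, and its temperature eventually exceeds the scale of a spontaneously broken symmetry. Its radiation is dilute and far from equilibrium, so thermal field theory does not tell us whether the symmetry is restored around it.

This question has a long history. Hawking argued that the symmetric phase is too localized to matter \cite{Hawking81}. Moss proposed, in the thin-wall approximation, that the pressure of trapped particles can support a bubble \cite{Moss}. Green, Silverstein and Starr used massive Hawking products as a source for a light modulus \cite{GSS}. Self-consistent profiles in four dimensions have been computed for a black hole in equilibrium with a heat bath \cite{FT,QFL}. For an evaporating black hole, Nomura and Yoshida recently solved the self-consistent problem numerically in the two-dimensional large-$N$ Gross--Neveu model, and found no restoration \cite{NY}.

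Our starting point is the ballistic model of Nagatani \cite{N1,N2}. There the freely escaping particles give the Higgs field a squared mass $\alpha^2/r^2$, and a wall is assigned the temperature-independent radius $\alpha/\mu$, where $\mu$ is the Higgs mass parameter. The same term appears in studies of vacuum decay \cite{Hayashi}. The backreaction of the wall on the particles was left open in \cite{N1}, and was expected to be insignificant when $T_\BH$ is far above the particle mass $m$ \cite{N2}. A general relativistic version, also without backreaction, found restoration on the horizon from the divergent blue-shifted density \cite{N3}. The renormalized density, however, is finite there \cite{Candelas}.

In this paper we include the backreaction for collisionless bosons, and find that it is the dominant effect at $T_\BH\gg m$. A dip in the Higgs vacuum expectation value (vev) binds the bosons. The black hole fills each bound level with $T_\BH/m$ or more quanta, and these deepen the dip. The idea of support by trapped particles is due to Moss. Bound Hawking quanta in the gravitational potential were discussed in \cite{GB}, and bags supported by a fixed number of bosons are the solitons of \cite{FLS}. What we add is a self-consistent treatment in four dimensions, with neither a thin wall nor local equilibrium assumed.

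We first show that the equation without backreaction does not restore the symmetry: with the electroweak parameters of \cite{N1}, the vev stays above $80\%$ of its vacuum value up to $T_\BH=10^{19}$ GeV. With the backreaction, a wall with a restored interior exists at arbitrarily weak coupling once the temperature is high enough. Its radius exceeds $\alpha/\mu$ by a factor proportional to $\sqrt{T_\BH/m}$. For a light Higgs field we also exclude stationary profiles without a wall. The radial equation is derived at leading order in the small parameters stated below, and the statements about its solutions are proved without further approximation.

Section \ref{eq.sec} derives the equation. Section \ref{wall.sec} constructs the wall and bounds its radius. Section \ref{light.sec} treats the light Higgs field, and Section \ref{end.sec} discusses the range of validity.

\section{Backreaction and Trapped Hawking Radiation}
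\label{eq.sec}

We consider a Higgs field $\phi$ which gives mass to $N$ real scalars $\chi_a$:
\begin{equation}
{\cal L}=\frac12(\partial\phi)^2-V(\phi)
+\frac12\sum_{a=1}^N\left[(\partial\chi_a)^2-Y^2\phi^2\chi_a^2\right],
\qquad
V=\frac{\mu^2}{4v^2}(\phi^2-v^2)^2 .
\end{equation}
Their vacuum mass is $m=Yv$. The background is a fixed Schwarzschild geometry with radius $r_\BH=1/(4\pi T_\BH)$. We take $N\to\infty$ with $NY^2$, $m$ and $\mu$ fixed. Collisions then disappear, $\phi$ is classical, and each $\chi_a$ is a free field of mass $Y\phi(r)$. This is the field-theoretic form of the ballistic approximation. With $f=1-r_\BH/r$, a static spherical vev obeys
\begin{equation}
\frac1{r^2}\frac{d}{dr}\left(r^2f\frac{d\phi}{dr}\right)
=V'(\phi)+NY^2\langle\chi^2\rangle\,\phi .
\label{higgs}
\end{equation}

We assume $NY^2\ll1$ and $T_\BH\gg m,\mu$, and keep all orders in the product $NY^2T_\BH/m$. We take $V$ to be the renormalized vacuum potential. The remaining vacuum-polarization terms involve gradients of $\phi$ or the curvature. They are of order $NY^2$ with no factor $T_\BH/m$, and we drop them. Since $\langle\chi^2\rangle=O(T_\BH^2)$ near the horizon \cite{Candelas}, the region $r\sim r_\BH$ changes $\phi$ only by a factor $1+O(NY^2)$. It is therefore enough to work at $r\gg r_\BH$.

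The modes $e^{-i\omega t}\psi_{\omega l}(r)/r$ of angular momentum $l$ satisfy
\begin{equation}
-\frac{d^2\psi}{dr_*^2}
+f\left[\frac{l(l+1)}{r^2}+\frac{r_\BH}{r^3}+Y^2\phi^2\right]\psi=\omega^2\psi,
\qquad dr_*=\frac{dr}{f}.
\end{equation}
In the Unruh state \cite{Unruh} the modes coming from infinity are empty. Those leaving the horizon, normalized to unit amplitude there, have the occupation number $n(\omega)=(e^{\omega/T_\BH}-1)^{-1}$. They contribute
\begin{equation}
\langle\chi^2\rangle=\sum_l\frac{2l+1}{4\pi r^2}
\int_0^\infty\frac{d\omega}{2\pi}\,\frac{n(\omega)}{\omega}\,|\psi_{\omega l}(r)|^2 .
\label{modes}
\end{equation}

The escaping modes, $\omega>m$, are dominated by $\omega\sim T_\BH$. There the mass is negligible, and $|\psi_{\omega l}|^2$ equals the greybody factor $\Gamma_l(\omega)$ at $r\gg r_\BH$. Their part of $NY^2\langle\chi^2\rangle$ is $\alpha^2/r^2$, with
\begin{equation}
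\alpha^2=\frac{NY^2}{8\pi^2}\int_0^\infty\frac{d\omega}{\omega}\,n(\omega)\sum_l(2l+1)\Gamma_l
\simeq\frac{NY^2}{192\pi^2}.
\label{alpha}
\end{equation}
The last estimate takes the horizon area for the absorption cross section. This is the term used in \cite{N1,N2,Hayashi}.

Next we consider the trapped modes, $\omega<m$. No wave comes from infinity at these frequencies, so $|\psi_{\omega l}|^2d\omega/2\pi$ is the whole local spectral density. We evaluate it by the usual matching method \cite{Detweiler}. For $r\ll1/m$ the solution which enters the horizon with unit amplitude is
\begin{equation}
\frac{r}{r_\BH}P_l\!\left(\frac{2r}{r_\BH}-1\right)
\simeq\frac{(2l)!}{(l!)^2}\left(\frac{r}{r_\BH}\right)^{l+1}\qquad(r\gg r_\BH).
\end{equation}
This joins the regular solution of flat space. The poles of the Green function therefore lie close to the flat-space bound levels $\omega_{lj}$ of the profile $\phi(r)$, and have the same residues. Let the normalized level behave as $\psi_{lj}\simeq c_{lj}r^{l+1}$ at small $r$. Its width is its flux into the horizon, and we obtain
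\begin{equation}
\gamma_{lj}=\frac{(l!)^4}{[(2l)!]^2}\,c_{lj}^2\,r_\BH^{2l+2},
\qquad
|\psi_{\omega l}|^2\simeq\sum_j
\frac{\gamma_{lj}\,\psi_{lj}^2}{(\omega-\omega_{lj})^2+\gamma_{lj}^2/4}.
\label{width}
\end{equation}
The width cancels in the integral (\ref{modes}). Each level holds $n(\omega_{lj})\simeq T_\BH/\omega_{lj}$ quanta, and the weak coupling to the horizon only sets the filling time $1/\gamma_{lj}$. This time grows by a large factor with each unit of $l$. We therefore take the partial waves $l\le L$ to be filled, where $L\ge0$ is arbitrary. The s-wave alone will be sufficient to make a wall.

We introduce the dimensionless quantities
\begin{equation}
x=\mu r,\quad u=\frac{\phi}{v},\quad \epsilon=\frac{\mu}{m},\quad
\kappa=\frac{NY^2}{4\pi^2}\frac{T_\BH}{m},\quad K=(L+1)^2\kappa .
\end{equation}
Let $\lambda_{lj}<1$ be the eigenvalues of
\begin{equation}
H_l=\epsilon^2\left[-\frac{d^2}{dx^2}+\frac{l(l+1)}{x^2}\right]+u(x)^2,
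\end{equation}
with eigenfunctions $\psi_{lj}$ which vanish at $x=0$ and are now normalized with $dx$. Equation (\ref{higgs}) becomes the {\it self-consistent wall equation}
\begin{gather}
(x^2u')'=-x^2u(1-u^2)+A(x)\,u, \label{eom}\\
A=\alpha^2+\kappa\sum_{l\le L}(2l+1)\sigma_l,
\qquad
\sigma_l(x)=\pi\epsilon\sum_j\frac{\psi_{lj}(x)^2}{\lambda_{lj}} .
\label{A}
\end{gather}
The backreaction is the dependence of $\sigma_l$ on $u$. Its coefficient is large compared with that of the escaping particles: $\kappa/\alpha^2\simeq48\,T_\BH/m$.

By a {\it profile} we mean a function on $(0,\infty)$ with $0\le u\le1$ and
\begin{equation}
E[u]=\int_0^\infty x^2\left[\frac12u'^2+\frac14(1-u^2)^2\right]dx<\infty ,
\end{equation}
and by a {\it solution} a profile which satisfies (\ref{eom}). For any profile,
\begin{equation}
x^2(1-u)^2\le2\int_x^\infty s^2(1-u)|u'|\,ds\le4E .
\label{decay}
\end{equation}
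Thus $u^2\ge1-Z/x$ with $Z=4\sqrt E$. Comparison with the hydrogen atom gives the first of the bounds
\begin{equation}
\lambda_{lj}\ge1-\frac{Z^2}{4\epsilon^2j^2}\quad(j=1,2,\dots),
\qquad
\lambda_{lj}\ge\lambda_*\equiv\min\left(\frac12,\frac{\epsilon^2}{16Z^2}\right).
\label{levels}
\end{equation}
The second follows from Hardy's inequality $-d^2/dx^2\ge1/(4x^2)$, on treating $x<2Z$ and $x\ge2Z$ separately.

We will repeatedly use a consequence of the maximum principle. The Green function of $-\epsilon^2d^2/dx^2+U$ with $U\ge0$ is positive, and it decreases pointwise when $U$ increases. The same then holds for the kernel of a product of two such inverses. We call this property {\it monotonicity}. For example, it gives
$\sigma_l\le(2\pi\epsilon/\lambda_*)(H_l+1)^{-1}(x,x)\le\pi/\lambda_*$.
Hence $A$ is bounded, and for a solution $x^2u'$ has a limit at $x=0$. This limit is zero because $u$ is bounded.

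Before using the backreaction, we examine the case $\kappa=0$, which is the equation that follows from the effective action of \cite{N1}. A solution is positive, since $u=u'=0$ at one point would give $u\equiv0$. Let $\nu(\nu+1)=\alpha^2$ with $0<\nu\le1$, and put $s=5/(x^2+5)$ and $u_-=(1-s)^{\nu/2}$. Differentiation, together with $(1-s)^\nu\le1-\nu s$, gives
\[
\alpha^2-\frac{(x^2u_-')'}{u_-}=\nu(1-s)\,[1+2s+\nu(1+s)]
\le5\nu(1-s)\le x^2(1-u_-^2).
\]
Therefore $w=x^2u_-^2(u/u_-)'$ satisfies $w'\le x^2uu_-(u^2-u_-^2)$, and the standard ratio argument applies. Suppose that $u<u_-$ on some maximal interval. At its left end $w\le0$, so $w<0$ inside it. The ratio $u/u_-$ then decreases and cannot return to $1$, although it tends to $1$ at infinity. We conclude that
\begin{equation}
u(x)\ge\left(\frac{x^2}{x^2+5}\right)^{\nu/2}\qquad(\kappa=0).
\label{dip}
\end{equation}

As a concrete case we take the electroweak values of \cite{N1}, $\alpha^2=0.005$ and $\mu=100$ GeV, and evaluate (\ref{dip}) at $x=\mu r_\BH$. We find $u>0.98$ at $T_\BH=\mu$, and still $u>0.8$ at $T_\BH=10^{19}$ GeV. The escaping radiation makes only a shallow dip.

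\section{Spherical Domain Wall at High Temperature}
\label{wall.sec}

We now construct a solution with a restored interior. We first show that a region of small $u$ must contain trapped quanta. We then use them to build an upper barrier, and minimize the free energy below that barrier.

Put $u_0=1/100$, and consider any profile with $u\le u_0$ on $(0,R]$, where $R\ge\max(2,200\epsilon)$. In the variable $\xi=x/\epsilon$ we have $H_0=-d^2/d\xi^2+u^2$, and $\sigma_0/\pi$ is the diagonal of the kernel of $H_0^{-1}$ restricted to eigenvalues below $1$. For $s>0$ the function
$s/[\lambda(\lambda+s)]-4s/(\lambda+1)^2$
is smaller than $1/\lambda$, and it is negative for $\lambda\ge1$. Hence
\begin{equation}
\frac{\sigma_0}{\pi}\ge s\,[H_0(H_0+s)]^{-1}(\xi,\xi)-4s\,(H_0+1)^{-2}(\xi,\xi).
\label{twoterms}
\end{equation}
We choose $s=8u_0^2$, and write $b=R/\epsilon\ge2/u_0$ and $\tau=\min(\xi,1)$. By monotonicity the last kernel is at most its value for $u=0$:
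\begin{equation}
(H_0+1)^{-2}(\xi,\xi)\le\frac2\pi\int_0^\infty\frac{\sin^2k\xi}{(1+k^2)^2}\,dk\le\frac{\tau^2}{2}.
\end{equation}

In the first term of (\ref{twoterms}) we raise the potential to $u_0^2$ for $\xi<b$ and to $u_0^2+1$ for $\xi>b$. This bounds the term below by $1/P(u_0)-1/P(3u_0)$, where $1/P(k)$ is the diagonal Green function for the step potential with values $k^2$ and $k^2+1$. We have $P=p_-+p_+$, where $p_-$ and $-p_+$ are the logarithmic derivatives of the solutions which vanish at $0$ and at $\infty$. Both $p_\pm$ increase with $k$, and for $\xi<b$
\begin{equation}
k\le p_-=k\coth k\xi\le k+\frac1\xi,
\qquad
k\le p_+\le k+\min\left(1,\frac1{b-\xi}\right).
\end{equation}
One of $\xi$ and $b-\xi$ is at least $b/2$. Therefore $P(3u_0)-P(u_0)\ge2u_0-2/b\ge u_0$. Also $P(u_0)+u_0\le(2+3u_0)/\tau$. Substitution in (\ref{twoterms}) gives
\begin{equation}
\sigma_0\ge\pi\tau^2\left[\frac{u_0}{(2+3u_0)^2}-16u_0^2\right]
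\ge\frac{\tau^2}{400}\ge\frac{x^2}{400R^2}\qquad(x\le R).
\label{sigmalow}
\end{equation}

Next we define the barrier. With $q=200$, let
\begin{equation}
u_+(x)=\frac{u_0R}{x}\times
\begin{cases}
\sinh qx/\sinh qR & (x\le R),\\[1mm]
\cos(x-R)+q\coth(qR)\sin(x-R) & (x>R),
\end{cases}
\end{equation}
until it first reaches $1$, and let $u_+=1$ afterwards. It reaches $1$ before $x=R+\pi/2$, because $u_0q=2$ and $R\ge2$. We fix $R=\sqrt\kappa/4001$. For every profile $u\le u_+$, the bound (\ref{sigmalow}) then gives $A\ge(q^2+1)x^2$ on $(0,R]$. On its three pieces, $(x^2u_+')'$ equals $q^2x^2u_+$, $-x^2u_+$ and $0$, and the only corner of $u_+$ is concave. Thus, in the weak sense,
\begin{equation}
(x^2u_+')'\le-x^2u_+(1-u_+^2)+A\,u_+
\label{super}
\end{equation}
for the function $A$ of {\it any} profile $u\le u_+$.

The free energy of the Higgs field and the trapped quanta, in units of $4\pi v^2/\mu$, is
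\begin{equation}
\F[u]=E[u]-\frac{\alpha^2}{2}\int_0^\infty(1-u^2)\,dx
-\pi\epsilon\kappa\sum_{l\le L}(2l+1)\Tr h(H_l),
\end{equation}
where $h(\lambda)=\max(0,-\frac12\ln\lambda)$. We minimize it over the profiles $u\le u_+$. The Cauchy--Schwarz inequality gives $\int_X^\infty(1-u^2)dx\le2\sqrt{E/X}$. Using the second bound in (\ref{levels}) for $j\le Z/\epsilon$ and the first for larger $j$, we get $\Tr h(H_l)=O(\sqrt E\ln E)$ at large $E$. Hence $\F$ is bounded below, and $E$ is bounded along a minimizing sequence.

By the bound on $E$ and (\ref{decay}), a subsequence converges uniformly on every $[a,\infty)$ with $a>0$. The interval $(0,a)$ is harmless, since Hardy's inequality gives $\int_0^a\psi^2\le4a^2\int\psi'^2$. Each eigenvalue therefore converges. The traces converge too, because (\ref{levels}) dominates their terms by a constant times $j^{-2}$. The term in $\alpha^2$ converges and $E$ is lower semicontinuous, so the limit $u$ is a minimizer.

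It remains to check that $u$ solves (\ref{eom}). Let $\tilde u\le u_+$ be another profile, with operators $\tilde H_l$. Since $h$ is convex and non-negative,
\[
\Tr h(\tilde H_l)\ge\sum_jh\big(\langle\psi_{lj},\tilde H_l\psi_{lj}\rangle\big)
\ge\Tr h(H_l)-\sum_j\frac1{2\lambda_{lj}}\int\psi_{lj}^2(\tilde u^2-u^2)\,dx .
\]
It follows that
\begin{equation}
0\le\F[\tilde u]-\F[u]\le E[\tilde u]-E[u]+\frac12\int A\,(\tilde u^2-u^2)\,dx,
\end{equation}
where $A$ is that of $u$. So $u$ also minimizes the local functional in which $A$ is held fixed. The Euler--Lagrange equation of this functional is (\ref{eom}). It has $0$ as a subsolution and, by (\ref{super}), $u_+$ as a supersolution. A minimizer between a weak subsolution and a weak supersolution solves the equation (\cite{Struwe}, proof of Theorem I.2.4). The same argument works with $u_+\equiv1$, and then it needs no condition on the parameters.

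We have obtained the following result. {\it Equation (\ref{eom}) has a solution for all $\epsilon>0$, $\alpha\ge0$, $\kappa\ge0$ and $L\ge0$. If $R=\sqrt\kappa/4001\ge\max(2,200\epsilon)$, it has a solution with}
\begin{equation}
u(x)\le\frac1{100}\,\frac{R\sinh200x}{x\sinh200R}\qquad(0<x\le R).
\label{wall}
\end{equation}
Since $\kappa\propto T_\BH$, the condition holds at high temperature however weak the coupling is. The vev next to the black hole then falls at least as fast as $\exp(-{\rm const}\sqrt{T_\BH})$, in place of the slow power in (\ref{dip}). The constants here are very crude; much better ones are found in the next section for a light Higgs field.

Now we bound the radius from above. We multiply (\ref{eom}) by $u'$ and integrate:
\begin{equation}
\int_0^\infty\left[xu'^2+\frac x2(1-u^2)^2\right]dx=\int_0^\infty A\,uu'\,dx .
\label{balance}
\end{equation}
The boundary terms vanish along suitable sequences, because $E$ is finite and $u'$ is integrable. Integrability at the origin follows from $(x^2u')'\ge-x^2$, which gives
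\begin{equation}
u'\ge-x/3 .
\label{slope}
\end{equation}
Equation (\ref{balance}) balances the tension and the vacuum pressure against the force of the radiation.

For an eigenfunction of $H_l$, we integrate the derivative of
$\epsilon^2\psi'^2+[\lambda-u^2-\epsilon^2l(l+1)/x^2]\psi^2$.
This gives the known identity \cite{QR}
\begin{equation}
\int_0^\infty\psi^2uu'\,dx=\Lambda_l[\psi^2],\qquad
\Lambda_l[\rho]\equiv\frac{\epsilon^2}{2}\lim_{x\to0}\frac{\rho}{x^2}
+\epsilon^2l(l+1)\int_0^\infty\frac{\rho}{x^3}\,dx .
\end{equation}
The functional $\Lambda_l$ is linear and positive. Since $1/\lambda\le2/[\lambda(\lambda+1)]$ for $\lambda<1$, monotonicity gives
\begin{equation}
\sigma_l(x)\le2\pi\epsilon\int_0^\infty\frac{\psi_k(x)^2}{k^2(k^2+1)}\,dk ,
\end{equation}
where $\psi_k$ is the mode of eigenvalue $k^2$ for $u=0$, with asymptotic amplitude $\sqrt{2/\pi\epsilon}$. The same integration for this mode gives $\Lambda_l[\psi_k^2]=k^2/\pi\epsilon$. Applying $\Lambda_l$ to the partial sums of $\sigma_l$, we find
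$\int\sigma_luu'dx\le2\int_0^\infty dk/(k^2+1)=\pi$.
The right side of (\ref{balance}) is thus at most $\pi K+\alpha^2/2$.

It follows that {\it if any solution has $u\le\delta<1$ on $(0,R)$, then}
\begin{equation}
R\le\frac{\sqrt{4\pi K+2\alpha^2}}{1-\delta^2}.
\label{upper}
\end{equation}
Together, (\ref{wall}) and (\ref{upper}) show that at fixed $L$ the radius of the wall grows as $\sqrt{T_\BH}$, up to constant factors.

\section{Absence of Stationary States without Wall}
\label{light.sec}

The existence of a wall does not exclude a second solution with only a shallow dip. Indeed $u\equiv1$ is a solution for $\alpha=0$. For $\alpha>0$, however, the dip has a depth of order $\alpha^2$ at $x\sim1$, and it binds many levels if $\epsilon\ll\alpha$. We will show that it must then deepen into a wall.

We assume $0<\alpha\le1$ and $\kappa>0$. We use only that $u$ is a $C^2$ profile with $x^2u'\to0$ at the origin, and that
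\begin{equation}
(x^2u')'\ge-x^2u(1-u^2)+A\,u .
\label{ineq}
\end{equation}
Further non-negative contributions to $\langle\chi^2\rangle$, such as partly filled waves with $l>L$, are therefore allowed. The bound (\ref{slope}) remains valid.

First we control the dip. With $y=1-u$ and $z=xy$, (\ref{ineq}) implies
\begin{equation}
z''\le2z-\alpha^2(1-y)/x .
\label{z}
\end{equation}
A zero of $z$ would be a minimum with $z''<0$, so $z>0$. The function $w=z'/z$ obeys $w'\le2-w^2$ and is finite on all of $(0,\infty)$. This forces $-\sqrt2\le w\le\sqrt2\coth\sqrt2x$, since otherwise $w$ would diverge at a larger or a smaller positive $x$. Hence
\begin{equation}
|y'/y|\le\sqrt2+1/x ,
\label{harnack}
\end{equation}
and the logarithmic derivative of $1-u^2=y(2-y)$ has the same bound. We multiply (\ref{z}) by $\varphi=\sin\pi(x-1)$ and integrate by parts over $[1,2]$. Using $\alpha^2y/x\le z$ there, we get
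$\alpha^2\int\varphi\,dx/x\le(\pi^2+3)\int z\varphi\,dx$.
With (\ref{harnack}) this gives, on any compact interval $I\subset(0,\infty)$,
\begin{equation}
1-u^2\ge c_I\,\alpha^2 ,
\label{seed}
\end{equation}
where $c_I>0$ depends only on $I$.

Next we evaluate the trapped density. Fix $I$, $l$ and $0<\eta<1$. Take any sequence of profiles $u_n$ obeying (\ref{ineq}) with $\epsilon_n/\alpha_n\to0$, and points $x_n\in I$ with $u_n(x_n)\ge\eta$. Passing to a subsequence, let $d_n=1-u_n(x_n)^2\to d\le1-\eta^2$. By (\ref{seed}) the local wavelength $\epsilon_n/\sqrt{d_n}$ tends to zero. We put $x=x_n+\epsilon_n\xi/\sqrt{d_n}$. Then
\begin{equation}
\frac{H_l-1}{d_n}=-\frac{d^2}{d\xi^2}+U_n(\xi),
\label{rescaled}
\end{equation}
and (\ref{harnack}) shows that $U_n\to-1$ uniformly on bounded sets of $\xi$.

Let $g_n(\xi)$ be the Green function of (\ref{rescaled}) with source at $\xi=0$ and spectral parameter $\zeta$, where ${\rm Im}\,\zeta>0$. It satisfies
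${\rm Im}\,\zeta\,\|g_n\|_2^2={\rm Im}\,g_n(0)\le C\|g_n\|_2$.
The last step holds because $g_n$ solves a homogeneous equation with bounded coefficients on $0<\xi<1$. So $g_n$ is bounded in $L^2$ and, by its equation, locally equicontinuous. Any limit is a square-integrable Green function of $-d^2/d\xi^2-1$ on the whole line, and that function is unique.

Now $g_n(0)$ is the Stieltjes transform of the local spectral measure $d\rho_n(e)$ of (\ref{rescaled}) at $\xi=0$. Convergence of these transforms implies convergence of the measures against continuous functions of compact support. The limit is the free measure $dk/\pi$, with $e=k^2-1$ and $k>0$. Since the integrand below is positive, we obtain
\begin{equation}
\liminf\frac{\sigma_l(x_n)}{\sqrt{d_n}}
=\liminf\,\pi\!\int_{e<0}\frac{d\rho_n(e)}{1+d_ne}
\ge\int_0^1\frac{dk}{1-d+d\,k^2}.
\end{equation}
The last integral is continuous in $d\in[0,1)$. For $d=1-u^2>0$ it equals $\arccos u/(u\sqrt d)$. The sequence was arbitrary, so there is a $\beta>0$, depending only on $I$, $L$ and $\eta$, such that $\epsilon\le\beta\alpha$ implies
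\begin{equation}
u\,\sigma_l\ge(1-\eta)\arccos u\qquad(l\le L,\ x\in I,\ u(x)\ge\eta).
\label{force}
\end{equation}

The force $K\arccos u$ explains the wall. Near $u=1$ it behaves as $\sqrt{1-u}$ and overcomes the linear restoring force. Unlike the ballistic force $\alpha^2u$, it does not weaken as $u\to0$, so it can bring $u$ to zero at a finite radius.

To find that radius we define the decreasing function
\begin{equation}
\Phi(p)=\int_p^1(1-s^2)(1-s)\frac{ds}{s}
=-\ln p-\frac76+p+\frac{p^2}2-\frac{p^3}3\qquad(0<p\le1),
\end{equation}
and the quantities
\begin{equation}
R_*(K)=\sqrt{2K}\;\Phi^{-1}(S/K),\qquad
S=\int_0^1\frac{du}{\arccos u}={\rm Si}(\pi/2)\simeq1.37 .
\label{Rstar}
\end{equation}
Let $0<R<R_*(K)$ and $0<\delta<1$. We choose $\eta\le\delta/2$ so small that $R<R_*(K')$, where $K'=(1-\eta)K$. We put $X=\sqrt{2K'}$ and choose $a>0$ with $2a<R$ and $2a^2<\min(K',\delta)$. We apply (\ref{force}) on $I=[a,X]$. With $\theta=\arccos u>0$ we have $u(1-u^2)=\cos\theta\sin^2\theta\le\theta/2$, and therefore
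\begin{align}
(x^2u')'&\ge-\tfrac12x^2\theta &&\mbox{everywhere},\label{i1}\\
(x^2u')'&\ge(K'-\tfrac12x^2)\,\theta &&\mbox{where $x\in I$ and $u\ge\delta/2$}.\label{i2}
\end{align}

Suppose that $u>\delta$ somewhere in $(0,R]$. We claim that there is an $x_0\in[a,R]$ with $u(x_0)>\delta/2$ and $u'(x_0)\ge0$. By (\ref{slope}), the maximum of $u$ on $[a,R]$ exceeds $\delta-a^2/6$. If it is attained to the right of $a$, that point serves as $x_0$. If it is attained at $a$, then (\ref{slope}) gives $u>\delta/2$ on $[a,2a]$, and we need only exclude $u'<0$ on all of $[a,2a]$. In that case let $(x_1,2a]$ be the largest interval on which $u'<0$. The function $\theta$ increases on it, and $x^2u'$ vanishes at $x_1$. Integration of (\ref{i1}) and (\ref{i2}) gives
\[
4a^2u'(2a)\ge\theta(a)\left(K'a-\tfrac43a^3\right)>0,
\]
which is a contradiction. The claim follows.

By (\ref{i2}), $u$ increases from $x_0$ all the way to $X$, and $\theta$ decreases. Thus
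\begin{equation}
x^2u'(x)\ge\theta(x)\int_{x_0}^x\left(K'-\tfrac12s^2\right)ds .
\end{equation}
We divide by $x^2\theta$ and integrate from $x_0$ to $X$:
\begin{equation}
S\ge\int_{x_0}^X\left(K'-\tfrac12s^2\right)\left(\frac1s-\frac1X\right)ds
=K'\,\Phi(x_0/X).
\end{equation}
This says that $x_0\ge R_*(K')>R$, which is impossible.

We can now state the result. {\it For any $\kappa>0$, $L\ge0$, $\delta>0$ and $R<R_*(K)$ there is a $\beta>0$ with the following property. If $0<\alpha\le1$ and $\epsilon\le\beta\alpha$, then every solution of (\ref{eom}), and more generally of (\ref{ineq}), satisfies $u\le\delta$ on $(0,R]$.} Solutions exist by Section \ref{wall.sec}.

No threshold in $K$ appears. For small $K$ we have $R_*\simeq\sqrt{2K}\,e^{-7/6-S/K}$, and for large $K$ we have $R_*\simeq\sqrt{2K}$. Let $r_\DW$ be the radius at which $u$ first exceeds $\delta$. Taking $\epsilon/\alpha\to0$, and then $\delta$ small and $K$ large, we combine this with (\ref{upper}) to obtain
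\begin{equation}
\sqrt2\;\lesssim\;\frac{\mu\,r_\DW}{\sqrt K}\;\lesssim\;2\sqrt\pi,
\qquad
\sqrt K=\frac{L+1}{2\pi}\sqrt{\frac{NY^2\,T_\BH}{m}} .
\end{equation}
The lower bound exceeds the ballistic radius $\alpha/\mu$ by a factor of about $(L+1)\sqrt{96\,T_\BH/m}$.

As a concrete case we take $NY^2=1/2$, $T_\BH=10^3m$ and $L=0$. Then $K\simeq12.7$ and $S/K<\Phi(1/2)=\ln2-7/12$, so $R_*>2.5$. For a sufficiently light Higgs field the symmetry is restored out to $2.5/\mu$. The ballistic model gives only a shallow dip, with the nominal radius $\alpha/\mu\simeq0.016/\mu$.

\section{CONCLUSION AND DISCUSSIONS}
\label{end.sec}

We have included the backreaction of the Higgs profile on collisionless Hawking radiation. It replaces the small constant $\alpha^2$ of the ballistic model by the parameter $K$, which grows with the temperature. The result is a wall with a restored interior and a radius proportional to $\sqrt{T_\BH}$. For a light Higgs field every non-negative stationary spherical solution has such a core. The enhancement comes from the occupation number $T_\BH/\omega$, which fermions cannot have, so there is no conflict with \cite{NY}.

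The trapped levels must have time to fill. For an s-wave level of momentum $k$ and size $r$, (\ref{width}) gives the estimate $\gamma\sim k^2r_\BH^2/r$, while the lifetime of the black hole is of order $m_{\rm pl}^2/(NT_\BH^3)$. At fixed dimensionless parameters, the filling time divided by the lifetime is proportional to $(m/m_{\rm pl})^2$. The stationary treatment thus applies when $m$ is sufficiently far below the Planck mass.

The bosons must also survive for a time $1/\gamma$. In our model they are stable and their collision rates vanish as $N\to\infty$, but $\gamma$ is small, so the required $N$ can be very large. The $W$ and $Z$ bosons decay quickly, and we do not claim that this wall forms in the Standard Model. The regime $\epsilon\ll\alpha$ of Section \ref{light.sec} requires, in addition, a vacuum potential flatter than the one-loop contribution of the $\chi_a$. That contribution must be cancelled, for example by fermionic partners as on a supersymmetric flat direction. Section \ref{wall.sec} needs no such cancellation at weak coupling.

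Our results concern static spherical configurations. We have not followed the time evolution or studied non-spherical perturbations. When $\epsilon\gtrsim\alpha$, the wall exists at high temperature, but we have not shown that an evaporating black hole reaches it. The constant $\beta$ comes from a compactness argument and has not been evaluated. Finally, the charge transport proposed in \cite{N1} was computed on the shallow profile. We have not treated it here, and it should be reconsidered on the self-consistent wall.

\begin{thebibliography}{99}
\bibitem{Hawking75} S.~W.~Hawking, Commun.\ Math.\ Phys.\ {\bf 43}, 199 (1975).
\bibitem{Hawking81} S.~W.~Hawking, Commun.\ Math.\ Phys.\ {\bf 80}, 421 (1981).
\bibitem{Moss} I.~G.~Moss, Phys.\ Rev.\ D {\bf 32}, 1333 (1985).
\bibitem{GSS} D.~Green, E.~Silverstein and D.~Starr, Phys.\ Rev.\ D {\bf 74}, 024004 (2006).
\bibitem{FT} A.~Flachi and T.~Tanaka, arXiv:1106.3991.
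\bibitem{QFL} G.~M.~Quinta, A.~Flachi and J.~P.~S.~Lemos, arXiv:1901.00218.
\bibitem{NY} K.~Nomura and D.~Yoshida, arXiv:2612.41941.
\bibitem{N1} Y.~Nagatani, hep-th/0203010.
\bibitem{N2} Y.~Nagatani, hep-th/0307294.
\bibitem{Hayashi} T.~Hayashi, K.~Kamada, N.~Oshita and J.~Yokoyama, arXiv:2005.12808.
\bibitem{N3} Y.~Nagatani, hep-th/0307295.
\bibitem{Candelas} P.~Candelas, Phys.\ Rev.\ D {\bf 21}, 2185 (1980).
\bibitem{GB} J.~Grain and A.~Barrau, hep-th/0701265.
\bibitem{FLS} R.~Friedberg, T.~D.~Lee and A.~Sirlin, Phys.\ Rev.\ D {\bf 13}, 2739 (1976).
\bibitem{Unruh} W.~G.~Unruh, Phys.\ Rev.\ D {\bf 14}, 870 (1976).
\bibitem{Detweiler} S.~Detweiler, Phys.\ Rev.\ D {\bf 22}, 2323 (1980).
\bibitem{Struwe} M.~Struwe, {\it Variational Methods}, 4th ed.\ (Springer, 2008).
\bibitem{QR} C.~Quigg and J.~L.~Rosner, Phys.\ Rep.\ {\bf 56}, 167 (1979).
\end{thebibliography}

\end{document}
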